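\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.15in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\cR}{\mathcal{R}}
\newcommand{\cZ}{\mathcal{Z}}

\begin{document}

\title[Critical metrics on 3-manifolds]{A Short Proof of Anderson's Flatness
Theorem for Critical Metrics on 3-Manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\setcounter{section}{-1}

\section{Introduction}

The purpose of this note is to give an elementary proof of the main rigidity
theorem of Anderson's paper \cite{An2}. The proof is a Bonnet--Myers argument
along a single curve.

Throughout, $N$ is a connected 3-manifold without boundary and $g$ is a smooth
metric on $N$, with Ricci curvature $r$, scalar curvature $s$ and Laplacian
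$\Delta=\operatorname{tr}D^2$. The metric is called $\cR^2$ critical if it
solves the Euler--Lagrange equation of the functional
\begin{equation}\label{e0.1}
\cR^2(g)=\int_N|r|^2\,dV,
\end{equation}
which is
\begin{equation}\label{e0.2}
D^*Dr+D^2s-2\mathring{R}\circ r-\tfrac12\bigl(\Delta s-|r|^2\bigr)g=0,
\end{equation}
see \cite[Ch.~4H]{B}. The first three terms have traces $-\Delta s$,
$\Delta s$ and $-2|r|^2$, so \eqref{e0.2} implies
\begin{equation}\label{e0.3}
\Delta s=-\tfrac13|r|^2 .
\end{equation}

\begin{theorem}[{Anderson, \cite[Thm.~0.1]{An2}}]\label{t0.1}
Every complete $\cR^2$ critical metric on a 3-manifold with $s\ge0$ is flat.
More generally, every complete metric on a 3-manifold with
\begin{equation}\label{e0.4}
s\ge0\quad\text{and}\quad\Delta s\le-\tfrac13|r|^2
\end{equation}
is flat.
\end{theorem}

The first sentence is Anderson's theorem; the second is what we prove. His
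argument, in \cite[\S2]{An2}, also centers on \eqref{e0.3}, but it needs the
full system \eqref{e0.2} for elliptic estimates. It combines these with the
theory of convergence and collapse, with bounds on Green's functions and
Poisson kernels from \cite{An1}, and with the Gromov--Lawson theory \cite{GL}
of positive scalar curvature, applied to the metric $s\cdot g$. Catino,
Mastrolia and Monticelli \cite[\S4.1]{CMM1} adapted that argument to other
quadratic functionals. They also showed that for critical metrics the
hypothesis $s\ge0$ can be removed, by a blow-up which reduces the general case
to Anderson's theorem. We are not aware of a different proof in the literature.

We will deduce Theorem \ref{t0.1} from the following compactness criterion,
taking $u=s$.

\begin{proposition}\label{p0.2}
Let $(N,g)$ be a complete 3-manifold. Suppose there is a smooth function $u>0$
on $N$ such that
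\begin{equation}\label{e0.5}
r-\frac32\,\frac{\Delta u}{u}\,g\ \ge\ \frac u6\,g .
\end{equation}
Then $N$ is compact.
\end{proposition}

The left side of \eqref{e0.5} is a conformal Ricci tensor in the sense of Shen
and Ye, whose work \cite{SY1,SY2} is the closest to ours in method. They prove
compactness when this tensor is bounded below by
$\kappa(1+\operatorname{dist}^{\delta})^{-1}g$, with $\kappa>0$ and $\delta<2$
\cite[Cor.~$1'$]{SY2}. We use their second variation inequality, which is
reproved as Lemma \ref{l1.1}. The underlying idea, to study a minimizing
geodesic of the metric rescaled by a power of a positive supersolution, goes
back to Fischer-Colbrie \cite{FC}. It is used to prove the completeness of
conformal metrics in \cite{CMR}, and in \cite{CMM2} for critical metrics of
$\int s^2$ in dimensions $n\ge10$.

Two observations are added here. The first is that \eqref{e0.4} implies
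\eqref{e0.5} with $u=s$, when $s>0$. The second is that no assumption on the
decay of $u$ is needed, because the second variation inequality contains a
gradient term which is large when $u$ decays quickly. Apart from this, the
proof uses only the Hopf--Rinow theorem, the formulas for a conformal change,
and the strong maximum principle. No result of \cite{An1} or \cite{An2} is used.

The second variation inequality is derived in \S1 and Proposition \ref{p0.2} is
proved in \S2. In \S3 we deduce Theorem \ref{t0.1}, together with its analogue
for the trace-free Ricci curvature. The other theorem in the introduction of
\cite{An2}, on $S^1$-invariant solutions of a scalar curvature constrained
system, is a separate statement and is not treated here.

\section{Geodesics of a Conformal Metric.}

Along a curve parametrized by $g$-arclength $t$, we write $T$ for the unit
tangent vector and a prime for $d/dt$. Norms, gradients and Laplacians always
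refer to $g$.

\begin{lemma}[{Shen--Ye, \cite[Lemma 1]{SY2}}]\label{l1.1}
Let $(N,g)$ be a complete non-compact 3-manifold, and let $h\in C^\infty(N)$,
$p\in N$ and $R>0$. Then there is a unit speed curve $\gamma:[0,L]\to N$, with
$\gamma(0)=p$ and $L\ge R$, such that
\begin{equation}\label{e1.1}
\int_0^L\varphi^2\Bigl(r(T,T)-\Delta h-\tfrac12(h')^2\Bigr)dt
\ \le\ 2\int_0^L(\varphi')^2\,dt
\end{equation}
for every continuous, piecewise smooth $\varphi$ with $\varphi(0)=\varphi(L)=0$.
\end{lemma}

\begin{proof}
The closed ball $B=\{\operatorname{dist}_g(p,\cdot)\le R\}$ is compact, and the
sphere $S=\{\operatorname{dist}_g(p,\cdot)=R\}$ is compact and non-empty. Our
curve will lie in $B$, so we may multiply $h$ by a cutoff function equal to $1$
near $B$ and assume that $h$ has compact support. Then $\tilde g=e^{2h}g$ is
complete, and there is a $\tilde g$-shortest geodesic $\gamma$ from $p$ to $S$.
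It meets $S$ only at its endpoint, and so it does lie in $B$. Parametrize
$\gamma$ by $g$-arclength. Its $g$-length $L$ is at least $R$.

In dimension 3, the connection and Ricci curvature of $\tilde g$ are
\cite[1.159]{B}
\begin{align*}
\tilde\nabla_XY&=\nabla_XY+dh(X)Y+dh(Y)X-g(X,Y)\nabla h,\\
\tilde r&=r-D^2h+dh\otimes dh-\bigl(\Delta h+|\nabla h|^2\bigr)g .
\end{align*}
The geodesic equation $\tilde\nabla_T(e^{-h}T)=0$ thus reads
$\nabla_TT=\nabla h-h'T$. Hence $h''=D^2h(T,T)+|\nabla h|^2-(h')^2$, and
\begin{equation}\label{e1.2}
\tilde r(T,T)=r(T,T)-\Delta h-h'' .
\end{equation}

Let $E_1,E_2$ be $\tilde g$-parallel, $\tilde g$-orthonormal normal fields along
$\gamma$, and let $\psi$ vanish at $0$ and $L$. Since $\gamma$ is minimizing,
the index form of $\tilde g$ is non-negative on $\psi E_1$ and on $\psi E_2$.
Adding the two inequalities, and using that $\tilde g$-arclength is $e^h\,dt$,
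gives
\[
\int_0^Le^{-h}\psi^2\,\tilde r(T,T)\,dt\le2\int_0^Le^{-h}(\psi')^2\,dt .
\]
With $\psi=e^{h/2}\varphi$ and \eqref{e1.2}, this becomes
\[
\int_0^L\varphi^2\bigl(r(T,T)-\Delta h-h''\bigr)dt
\le\int_0^L\Bigl(2(\varphi')^2+2h'\varphi\varphi'+\tfrac12(h')^2\varphi^2\Bigr)dt .
\]
Since $-\int h''\varphi^2=2\int h'\varphi\varphi'$, these two terms cancel, and
\eqref{e1.1} remains.
\end{proof}

\section{The Compactness Criterion.}

\begin{proof}[Proof of Proposition \ref{p0.2}]
Suppose $N$ is non-compact. Fix $p\in N$, let $R\ge e$, and let
$\gamma:[0,L]\to N$ be the curve given by Lemma \ref{l1.1} for
$h=\frac32\log u$. We will bound $L$ independently of $R$, which contradicts
$L\ge R$ for $R$ large.

Along $\gamma$ we have $|\nabla u|\ge|u'|$, so
\[
-\Delta h-\tfrac12(h')^2
=-\frac32\frac{\Delta u}{u}+\frac32\frac{|\nabla u|^2}{u^2}
 -\frac98\Bigl(\frac{u'}{u}\Bigr)^2
\ge-\frac32\frac{\Delta u}{u}+\frac38\Bigl(\frac{u'}{u}\Bigr)^2 .
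\]
Therefore \eqref{e0.5} and \eqref{e1.1} give
\begin{equation}\label{e2.1}
\int_0^L\varphi^2Q\,dt\le2\int_0^L(\varphi')^2\,dt,
\qquad\text{where}\quad Q=\frac u6+\frac38\Bigl(\frac{u'}{u}\Bigr)^2 .
\end{equation}

For $t>0$, set
\[
v=\tfrac13\,t\sqrt u,\qquad a=\frac{tv'}{v},\qquad G=3(v-1-\log v)\ge0 .
\]
Then $t^2u=9v^2$, $\;tu'/u=2(a-1)$ and $tG'=3a(v-1)$. Since $v^2+a^2\ge2av$,
\begin{equation}\label{e2.2}
t^2Q=\tfrac32\bigl(v^2+(a-1)^2\bigr)\ \ge\ \tfrac32\bigl(1+2a(v-1)\bigr)
=\tfrac32+tG' .
\end{equation}

The constant $\frac32$ in \eqref{e2.2} exceeds the sharp constant in Hardy's
inequality $\frac12\int\varphi^2t^{-2}\le2\int(\varphi')^2$, so we test
\eqref{e2.1} with the usual near-extremal function for that inequality. Put
$\ell=\log L\ge1$ and $\eta=1-\ell^{-1}\log t$, and let
\[
\varphi=t\ \text{ on }[0,1],\qquad\varphi=\sqrt t\,\eta\ \text{ on }[1,L].
\]
On $[1,L]$ the function $\eta$ decreases from $1$ to $0$, and
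$\int_1^L\eta^2t^{-1}dt=\ell/3$. Hence
\begin{equation}\label{e2.3}
2\int_0^L(\varphi')^2\,dt
=2+\int_1^L\Bigl(\frac{\eta^2}{2t}+2\eta\eta'+2t(\eta')^2\Bigr)dt
=2+\frac\ell6-1+\frac2\ell\ \le\ \frac\ell6+3 .
\end{equation}
On the other hand, using $Q\ge0$ on $[0,1]$ and \eqref{e2.2} on $[1,L]$, and
integrating by parts,
\begin{equation}\label{e2.4}
\int_0^L\varphi^2Q\,dt\ge\int_1^L\eta^2\Bigl(\frac3{2t}+G'\Bigr)dt
=\frac\ell2-G(1)-\int_1^L2\eta\eta'G\,dt\ \ge\ \frac\ell2-G(1),
\end{equation}
where the last step uses $\eta\eta'\le0$ and $G\ge0$. Inserting \eqref{e2.3}
and \eqref{e2.4} in \eqref{e2.1} gives
\[
\log L\le9+3G(1).
\]
Finally, $G(1)$ is a fixed continuous function of the positive number
$u(\gamma(1))$, and $\gamma(1)$ lies in the closed unit ball about $p$, which is
compact. So $G(1)$, and with it $L$, is bounded independently of $R$.
\end{proof}

\section{Rigidity of $\cR^2$ and $\cZ^2$ Solutions.}

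\begin{proof}[Proof of Theorem \ref{t0.1}]
By \eqref{e0.3}, it suffices to treat a complete metric satisfying
\eqref{e0.4}. The function $s$ is superharmonic. If it attains its infimum,
then it is constant by the strong maximum principle. In that case \eqref{e0.4}
gives $r=0$, and $g$ is flat because $\dim N=3$.

Suppose that the infimum is not attained. Then $N$ is non-compact, and $s>0$
everywhere. Let $T$ be any unit vector and put $\lambda=r(T,T)$. The trace of
$r$ on the plane $T^\perp$ is $s-\lambda$, so
$|r|^2\ge\lambda^2+\frac12(s-\lambda)^2$. Hence, by \eqref{e0.4},
\begin{equation}\label{e3.1}
r(T,T)-\frac32\frac{\Delta s}{s}
\ \ge\ \lambda+\frac{|r|^2}{2s}
\ \ge\ \frac{3\lambda^2+2\lambda s+s^2}{4s}
=\frac s6+\frac{(3\lambda+s)^2}{12s}\ \ge\ \frac s6 .
\end{equation}
Thus \eqref{e0.5} holds with $u=s$. By Proposition \ref{p0.2}, $N$ is compact,
a contradiction.
\end{proof}

The same argument applies to the functional $\cZ^2=\int|z|^2\,dV$, where
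$z=r-\frac s3g$. The trace of its Euler--Lagrange equation is
$\Delta s=-3|z|^2$, see \cite[(5.15)]{An2}. We therefore also recover the
$\cZ^2$ case of \cite[Prop.~5.4]{An2}.

\begin{proposition}\label{p3.1}
A complete metric on a 3-manifold $N$ with $s\ge0$ and $\Delta s\le-3|z|^2$ has
constant curvature. If $N$ is non-compact, the metric is flat.
\end{proposition}

\begin{proof}
If $s$ attains its infimum, then $s$ is constant and $z=0$. So $g$ has constant
non-negative curvature, which by Myers' theorem is zero when $N$ is non-compact.
Otherwise $N$ is non-compact and $s>0$, and for every unit vector $T$,
\[
r(T,T)-\frac32\frac{\Delta s}{s}\ \ge\ \frac s3-|z|+\frac{9|z|^2}{2s}
\ \ge\ \frac s3-\frac s{18}\ \ge\ \frac s6 .
\]
This again contradicts Proposition \ref{p0.2}.
\end{proof}

\begin{remark}\label{r3.2}
We briefly explain the choice of the conformal metric $s^3g$. For the metric
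$s^{2\sigma}g$ with $\sigma>0$, the analogue of \eqref{e3.1} has a positive
multiple of $s$ on the right when $\sigma>3/(1+\sqrt3)\approx1.10$. The gradient
term in \eqref{e2.1} becomes $\sigma(1-\frac\sigma2)(s'/s)^2$. At the
scale-invariant decay rate $s=t^{-2}$, this exceeds the Hardy threshold
$\frac12t^{-2}$ when $|\sigma-1|<\frac12\sqrt3\approx0.87$. The value
$\sigma=\frac32$ meets both requirements, whereas $\sigma=\frac12$, which gives
the metric $s\cdot g$ of \cite{An2}, fails the first.
\end{remark}

\end{document}
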